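\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\renewenvironment{proof}{\noindent\textbf{Proof.}}{\mbox{}\hfill $\Box$\medskip}
\newcommand{\bx}{\mathrm{box}}

\title{Simpler and Linear-Time Inclusion-Minimal Cograph Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes the cotree of an inclusion-minimal cograph completion of any graph in $O(n+m)$ time. This strengthens the $O(n+m\log^2 n)$ bound of Crespelle, Lokshtanov, Phan and Thierry, with a shorter proof and with no data structure beyond lists and arrays. The algorithm picks a vertex, recursively completes its neighbours and its non-neighbours, and merges the results by a greedy rule. We also give short proofs of the two companion results of these authors: an incremental algorithm that makes a minimum choice at each step, and a quadratic lower bound on the size of completions of expanders.
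\end{abstract}

\section{Introduction}

We study the problem of adding edges to a graph $G$ so as to obtain a \emph{cograph}, that is, a graph without an induced four-vertex path $P_4$. The resulting graph is a \emph{completion} of $G$. Minimising the number of added edges is NP-hard, and a common relaxation asks for an \emph{inclusion-minimal} completion, one that contains no other completion of $G$. A completion may be much denser than $G$, but its cotree has only $O(n)$ nodes. One can therefore hope to compute it in time linear in the size of the input.

\subsubsection{Related work.}
Lokshtanov, Mancini and Papadopoulos~\cite{LMP10} compute a minimal completion in $O(n+m')$ time, where $m'$ counts the edges of the output. Crespelle, Lokshtanov, Phan and Thierry~\cite{CLPT} obtain $O(n+m\log^2 n)$, the best previous bound we know in terms of the input size, and ask whether it can be lowered. Both algorithms insert the vertices one at a time into a cotree. The proof in~\cite{CLPT} first characterises the nodes where a minimal insertion can take place. It then locates such a node by means of dynamic trees~\cite{ST83}, an order-maintenance structure~\cite{DS87}, and a sort of the neighbours of the new vertex along a factorising permutation. Linear time is known for minimal cograph \emph{editing}~\cite{Cre21}, but there edges may also be deleted.

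Our tools have their origin elsewhere. Recursing on the neighbours and non-neighbours of a pivot, and charging the work to the edges between the two sides, is a known scheme for modular decomposition~\cite{DGM01,CHPT}. The nesting property of Lemma~\ref{lem:nest} is familiar from cograph recognition~\cite{Dah95,BCHP08}. Our greedy rule amounts to a minimal completion of a bipartite graph into a chain graph, a problem solved in linear time by Heggernes and Papadopoulos~\cite{HP09}, and we implement it with the degree buckets of~\cite{MB83}. What we add is the observation that this chain completion suffices to merge minimal cograph completions of the two sides, together with a search that feeds all the merges in linear time. We prove everything we need from these sources.

\subsubsection{Our results.}
The main result is the following. Graphs are given by adjacency lists.

\begin{theorem}\label{th:main}
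The cotree of an inclusion-minimal cograph completion of a graph with $n$ vertices and $m$ edges can be computed deterministically in $O(n+m)$ time.
\end{theorem}

The proof consists of a merging rule (Section~\ref{sec:charac}) and a recursive search (Section~\ref{sec:linear}). It uses nothing about cographs beyond their two standard definitions. The algorithm chooses its own order on the vertices, so it is not online. Because of this freedom it never has to look for an insertion node, and the machinery described above is not needed.

Sections~\ref{sec:incr} and~\ref{sec:dense} play no part in this proof. They briefly reprove the two other results of~\cite{CLPT} on cograph completion: the $O(n+m')$ algorithm with a minimum choice at each step, and the lower bound for expanders.

\section{Preliminaries}\label{sec:prel}

Graphs are finite, simple and undirected. For a graph $G=(V,E)$, we write $G[X]$ for the subgraph induced by $X$, $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. For graphs on the same vertex set, $G\subseteq H$ means $E(G)\subseteq E(H)$. The \emph{co-components} of a graph are the components of its complement. Two vertices in different co-components are always adjacent.

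\subsubsection{Cographs.}
The \emph{parallel composition} $G_1\oplus G_2$ is the disjoint union of $G_1$ and $G_2$. The \emph{series composition} $G_1\otimes G_2$ has in addition all edges between $G_1$ and $G_2$. We allow any number of operands and ignore empty ones. A graph has no induced $P_4$ iff it can be built from single vertices by these two operations~\cite{CLS81}. Cographs are closed under complementation and under taking induced subgraphs.

A \emph{construction tree} records how a cograph is built. Its leaves are the vertices, and each internal node is labelled series or parallel and has at least two children. A tree with $k$ leaves thus has fewer than $2k$ nodes. Contracting all edges between nodes with the same label, which takes one traversal, gives the \emph{cotree}. It is therefore enough to compute a construction tree.

\subsubsection{Minimal completions.}
From now on, \emph{minimal} means inclusion-minimal. Heredity gives the following at once.

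\begin{remark}\label{rem:restrict}
Let $G\subseteq H'\subseteq H$, where $H'$ is a cograph. If $H[X]$ is a minimal completion of $G[X]$, then $H'[X]=H[X]$. In particular, the parallel composition of minimal completions of the components of $G$ is a minimal completion of $G$.
\end{remark}

\section{Minimal completions around a pivot}\label{sec:charac}

In this section $G$ is connected, $v$ is any vertex, called the \emph{pivot}, and $Y=N(v)$. Let $C_1,\dots,C_p$ be the components of $G-N[v]$. We are given minimal completions $H_Y$ of $G[Y]$ and $H_{C_i}$ of each $G[C_i]$, and we want to obtain one of $G$ by adding further edges only between $Y$ and the $C_i$.

We call the co-components of $H_Y$ \emph{blocks}. Let $\beta(C_i)$ be the set of blocks joined to $C_i$ by at least one edge of $G$. The first lemma shows what shape such a completion must have.

\begin{lemma}\label{lem:nest}
Let $H'$ be a completion of $G$ in which $v$ has neighbourhood $Y$, $H'[Y]=H_Y$, and no edge joins two different $C_i$. Let $M_i$ be the set of blocks joined to $C_i$ by an edge of $H'$. Then $H'$ contains all edges between $C_i$ and the blocks of $M_i$, and any two of the sets $M_i$ are comparable for inclusion.
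\end{lemma}

\begin{proof}
Adjacency refers to $H'$. Let $y\in Y$ and $z\in C_i$ be adjacent. Every neighbour $z'\in C_i$ of $z$ is adjacent to $y$, for otherwise $v,y,z,z'$ is an induced path. Every non-neighbour $y'\in Y$ of $y$ is adjacent to $z$, for otherwise $z,y,v,y'$ is an induced path. As $C_i$ is connected and each block is connected in the complement, the first claim follows. If there were blocks $B\in M_i\setminus M_j$ and $B'\in M_j\setminus M_i$, then one vertex from each of $C_i,B,B',C_j$ would form an induced path.
\end{proof}

We therefore look for a chain of sets of blocks, and we let it grow as slowly as possible.

\begin{definition}[Greedy merge]\label{def:merge}
Set $U_0=\varnothing$. For $i=1,\dots,p$, choose as $C_i$ a component $C$, not chosen before, that minimises $|U_{i-1}\cup\beta(C)|$, and set $U_i=U_{i-1}\cup\beta(C_i)$. The \emph{greedy merge} $H$ consists of $H_Y$, the graphs $H_{C_i}$, the edges between $v$ and $Y$, and, for each $i$, all edges between $C_i$ and the blocks of $U_i$.
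\end{definition}

\begin{lemma}\label{lem:merge}
The greedy merge $H$ is a minimal completion of $G$.
\end{lemma}

\begin{proof}
We have $G\subseteq H$ because $\beta(C_i)\subseteq U_i$. Let $U_{p+1}$ be the set of all blocks, and let $J_i$ be the series composition of the graphs $H_Y[B]$ for $B\in U_i\setminus U_{i-1}$. Then $H=R_1$, where
\begin{equation}\label{eq:tree}
R_{p+1}=J_{p+1}\otimes v,\qquad R_i=J_i\otimes(H_{C_i}\oplus R_{i+1})\quad(1\le i\le p).
\end{equation}
So $H$ is a cograph.

Let $H'$ be a cograph with $G\subseteq H'\subseteq H$. By Remark~\ref{rem:restrict}, $H'$ agrees with $H$ on $Y$ and on each $C_i$. Hence Lemma~\ref{lem:nest} applies, with $\beta(C_j)\subseteq M_j\subseteq U_j$ for all $j$, and it remains to show that $M_i=U_i$ for all $i$. We prove by induction on $i$ that $U_i\subseteq M_j$ for all $j\ge i$, the case $i=0$ being trivial. For $i\ge1$ and $j\ge i$, the induction hypothesis gives
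\[
M_j\supseteq U_{i-1}\cup\beta(C_j).
\]
For $j=i$ this yields $M_i=U_i$. For $j>i$ it yields $|M_j|\ge|U_i|=|M_i|$, by the choice of $C_i$. Since $M_i$ and $M_j$ are comparable, $M_j\supseteq M_i=U_i$.
\end{proof}

The merge can be computed without looking inside the components.

\begin{lemma}\label{lem:cost}
Suppose we are given a construction tree of $H_Y$ and, for each component $C$ of $G-N[v]$, a construction tree of $H_C$ and the list $E_C$ of edges of $G$ between $C$ and $Y$. Then a construction tree of a greedy merge can be computed in $O(1+|Y|+\sum_C|E_C|)$ time.
\end{lemma}

\begin{proof}
In the tree of $H_Y$, delete the series nodes that have no parallel ancestor. Each remaining subtree is a leaf or has a parallel root, and distinct ones are completely joined, so these subtrees are the blocks. Traverse them to label each vertex of $Y$ with its block. Then scan each $E_C$, marking blocks to avoid repetitions. This gives the sets $\beta(C)$ and, for each block $B$, the list of components $C$ with $B\in\beta(C)$.

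Let $U$ be the current set $U_i$. Keep each unchosen component $C$ in a doubly linked bucket numbered $|\beta(C)\setminus U|$. Scanning the buckets upwards from $0$ finds the next component $C$ in $O(1+|\beta(C)|)$ time. When a block enters $U$, move each unchosen component in its list down one bucket. Finally, link the trees of the blocks and components as in~\eqref{eq:tree}. All this takes the stated time, since $1\le|\beta(C)|\le|E_C|$ for each $C$.
\end{proof}

\section{An $O(n+m)$ algorithm}\label{sec:linear}

We apply the greedy merge recursively. Building the induced subgraphs would be too slow, so we let the recursive calls themselves discover the components $C$ and the lists $E_C$. In this section $N(v)$ always refers to the input graph $G$.

\subsection{Data structure}

A \emph{box} is a list of ordered pairs of vertices. Each vertex $w$ has a pointer $\bx(w)$ to a box. The \emph{pool} of a box is the set of vertices that point to it; it is not stored. The operation \textsc{NewBox}$(S)$ creates an empty box, makes all vertices of $S$ point to it and returns it, in $O(1+|S|)$ time.

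Boxes serve two purposes. The subgraph on which a call works is induced by a pool. Also, a pivot posts each of its edges to the box of the other endpoint, so that a box collects the edges arriving in its pool.

\subsection{Algorithm}

The algorithm is the call \textsc{CompleteSet}$(V)$. Cographs are represented by construction trees throughout.

\medskip
\noindent\textsc{CompleteSet}$(S)$
\begin{enumerate}
\item $L_0\gets\textsc{NewBox}(S)$.
\item For each $y\in S$ in turn: if $\bx(y)=L_0$, call \textsc{Complete}$(y)$.
\item Return the parallel composition of the results.
\end{enumerate}

\noindent\textsc{Complete}$(v)$
\begin{enumerate}
\item $L\gets\bx(v)$;\quad $Y\gets\{y\in N(v):\bx(y)=L\}$;\quad \textsc{NewBox}$(\{v\})$.
\item For each $w\in N(v)$, append $(v,w)$ to $\bx(w)$.
\item Empty $L$;\quad $H_Y\gets\textsc{CompleteSet}(Y)$;\quad move the contents of $L$ to a list $F$.
\item $L'\gets\textsc{NewBox}(Y)$.
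\item For each $(y,z)\in F$ in turn: if $\bx(z)=L$, start the record of a new component $C$, set $H_C\gets\textsc{Complete}(z)$, and move the contents of $L'$ to a list $E_C$.
\item Return the greedy merge of $v$, $H_Y$ and the $H_C$, using the lists $E_C$.
\end{enumerate}

\begin{lemma}\label{lem:search}
Consider a call \textsc{Complete}$(v)$. Let $L$ be the box of $v$ and $X$ its pool when the call starts, and let $K$ be the component of $G[X]$ that contains $v$.
\begin{enumerate}
\item[(a)] The call returns a minimal completion of $G[K]$. The pivots used, including $v$, are the vertices of $K$, once each.
\item[(b)] Only vertices of $K$ change box, and they all end in boxes created during the call.
\item[(c)] Let $L^*\ne L$ be a box that existed before the call. The only change to $L^*$ is that it receives, once each, the pairs $(a,w)$ with $a\in K$ and $w$ a neighbour of $a$ in the pool of $L^*$.
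\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|K|$. Line~1 finds $Y=N(v)\cap X$. Let $Z=X\setminus N[v]$.

In line~3, the set $Y$ becomes the pool of a new box $L_0$. By induction, each recursive call completes one component of $G[Y]$ and removes it from this pool. So every component is treated once, and $H_Y$ is a minimal completion of $G[Y]$ by Remark~\ref{rem:restrict}. During these calls the pool of $L$ is $Z$. By~(c), $F$ is therefore the list of edges from $Y$ to $Z$.

In line~5, again by induction, each recursive call completes one component $C$ of $G[Z]$ and removes it from the pool of $L$. The components treated, once each, are those with a neighbour in $Y$. These are exactly the components of $G[K]-N[v]$. During these calls the pool of $L'$ is $Y$. By~(c), $E_C$ is therefore the list of edges from $C$ to $Y$.

Thus line~6 has the input required by Lemma~\ref{lem:cost} for the graph $G[K]$, and its output is a minimal completion by Lemma~\ref{lem:merge}. Since $K$ is the disjoint union of $\{v\}$, $Y$ and the components $C$, we obtain (a) and~(b). For~(c), the pool of $L^*$ is disjoint from $X$, so it does not change. The box $L^*$ receives the pairs with $a=v$ in line~2. As $L^*$ differs from $L_0$ and $L$, it receives the other pairs from the recursive calls, by induction.
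\end{proof}

\subsubsection{Complexity and proof of Theorem~\ref{th:main}.}
By Lemma~\ref{lem:search} and Remark~\ref{rem:restrict}, \textsc{CompleteSet}$(V)$ returns a minimal completion of $G$ and uses each vertex as a pivot once. By Lemma~\ref{lem:cost} and $|Y|\le\deg(v)$, the call with pivot $v$ takes time
\[
O\Big(1+\deg(v)+|F|+\sum_C|E_C|\Big),
\]
apart from its recursive calls to \textsc{Complete}. Over the whole run, line~2 creates $2m$ pairs, and each of them is moved to at most one list $F$ or $E_C$. The total time is thus $O(n+m)$, including the final conversion into a cotree.\hfill$\Box$

\section{An $O(n+m')$ algorithm with a minimum choice at each step}\label{sec:incr}

We now turn to the first companion result. We keep the strategy of~\cite{LMP10,CLPT}, which visits only the ancestors of the neighbours of the new vertex, and replace the characterisation of insertion nodes by a recurrence.

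\begin{theorem}[\cite{CLPT}]\label{th:incr}
Given any order $x_1,\dots,x_n$ of $V$, one can compute completions $H_i$ of $G[\{x_1,\dots,x_i\}]$ such that $H_i-x_i=H_{i-1}$ and, subject to this, $x_i$ has minimum degree in $H_i$. The completion $H_n$ is minimal, and the total time is $O(n+m')$, where $m'=|E(H_n)|$.
\end{theorem}

Minimality is immediate: a cograph between $G$ and $H_n$ agrees with $H_i$ on $\{x_1,\dots,x_i\}$, by induction on $i$. It remains to insert a vertex $x$ into the cotree of the current cograph $H$ in $O(1+d')$ time, where $d'$ is the degree that $x$ receives. Let $N$ be the set of earlier neighbours of $x$ in $G$. We assume $N\ne\varnothing$, as an isolated vertex is inserted in constant time.

Let $V(u)$ be the set of leaves below a node $u$; each node stores $|V(u)|$. \emph{Mark} the nodes $u$ such that $V(u)$ meets $N$, and let $A(u)$ be the set of marked children of $u$. A set $W\subseteq V(u)$ is \emph{valid at $u$} if it contains $N\cap V(u)$ and adding $x$ to $H[V(u)]$ with neighbourhood $W$ gives a cograph. Let $f(u)$ be the least size of such a set, so that $f=1$ on marked leaves. We say that $W$ \emph{splits} a node $c$ if it meets $V(c)$ without containing it.

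\begin{lemma}\label{lem:rec}
Let $u$ be a marked internal node. If a set $W$ valid at $u$ splits a child $c$, then $W$ avoids all other children when $u$ is parallel, and contains them all when $u$ is series. Moreover, $f(u)$ is the least of the following values:
\begin{enumerate}
\item $\sum_{c\in A(u)}|V(c)|$;
\item $f(c)$, if $u$ is parallel and $A(u)=\{c\}$;
\item $f(c)+|V(u)|-|V(c)|$ for $c\in A(u)$, if $u$ is series.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is parallel, then $H[V(c)]$ is connected, so it has an edge $ab$ with $a\in W$ and $b\notin W$. A vertex $a'\in W$ below another child would give the induced path $a',x,a,b$. The series case follows by complementation.

Values~2 and~3 are attained by inserting $x$ below $c$. For value~1, let $P$ and $Q$ be the subgraphs of $H$ induced by the marked and by the unmarked children of $u$, and take
\begin{equation}\label{eq:insert}
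Q\oplus(P\otimes x)\ \text{ if $u$ is parallel},\qquad P\otimes(Q\oplus x)\ \text{ if $u$ is series}.
\end{equation}
Conversely, a valid set that splits no marked child contains all marked children, and so has at least size~1 of the list. If it splits a marked child, the first claim shows that its size is at least value~2 or value~3.
\end{proof}

\subsubsection{Algorithm.}
Find the marked nodes and the lists $A(u)$ by climbing from each leaf of $N$ until a marked node or the root is reached. Compute $f$ bottom-up. Then follow the minimising choices from the root, down to a node $u$ that is a leaf or at which value~1 is chosen. Replace the subtree of $u$ by $u\otimes x$ in the first case and by~\eqref{eq:insert} in the second. This is the usual insertion into a cotree~\cite{CPS85}.

To perform it, keep $u$ as the parent of its unmarked children and move only $A(u)$. Cotree form is restored by suppressing $O(1)$ nodes with fewer than two children and contracting $O(1)$ edges between equal labels. Each such edge has a new node as an end, with $O(1+|A(u)|)$ children, and we move those children. Leaf counts change only at these $O(1)$ nodes and at the ancestors of $u$, which are marked.

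\subsubsection{Complexity.}
A step takes time linear in the number of marked nodes. Let $W$ be the chosen neighbourhood, of size $d'$. Every marked node is contained in $W$ or split by $W$. There are fewer than $2d'$ nodes of the first kind. By Lemma~\ref{lem:rec}, those of the second kind form a path from the root, and each series node of this path has a child contained in $W$. These children have disjoint leaf sets and labels alternate, so the path has at most $2d'+1$ nodes. A step therefore takes $O(1+d')$ time, which proves Theorem~\ref{th:incr}.\hfill$\Box$

\section{Dense completions of sparse graphs}\label{sec:dense}

The second companion result shows that $m'$ can be far larger than $m$. A graph is a \emph{$c$-expander} if every set $S$ of at most $n/2$ vertices has at least $c|S|$ neighbours outside $S$. We use one standard fact on rank-width~\cite{OS07}: a graph of rank-width at most $r$ with $n\ge2$ vertices has a set $S$, with $n/3\le|S|\le n/2$, such that the adjacency matrix between $S$ and $V\setminus S$ has rank at most $r$ over $\mathrm{GF}(2)$. The argument below is that of~\cite{CLPT}, with one threshold in place of a case analysis.

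\begin{theorem}[\cite{CLPT}]\label{th:dense}
Let $G$ be a $c$-expander with $c>0$ and $n\ge2$. Every graph $H\supseteq G$ of rank-width at most $r$ has at least $c\varepsilon n^2/6$ edges, where $\varepsilon=c/(6(1+c)2^r)$.
\end{theorem}

\begin{proof}
Take $S$ as above for $H$, and group its vertices by their neighbourhood outside $S$. There are at most $2^r$ groups. Let $D$ be the union of the groups with fewer than $\varepsilon n$ vertices, so that $(1+c)|D|\le cn/6$. By expansion, $S\setminus D$ has at least $c(n/3-|D|)-|D|\ge cn/6$ neighbours outside $S$. Each of them is adjacent in $H$ to a whole group of at least $\varepsilon n$ vertices.
\end{proof}

Cographs have rank-width at most $1$, and for some $c>0$ there are arbitrarily large $c$-expanders of bounded degree~\cite{HLW06}. On these graphs every completion has $\Omega(n^2)$ edges, while Theorem~\ref{th:main} finds the cotree of a minimal one in $O(n)$ time.

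\section{Conclusion and perspectives}

Minimal completions of the neighbours and of the non-neighbours of a vertex can be merged by a single greedy pass over the edges between them. This gives an optimal algorithm for inclusion-minimal cograph completion and settles the question of~\cite{CLPT} on its time complexity.

The linear algorithm needs the whole graph in advance. We do not know whether linear time is possible when the vertices arrive in a prescribed order. Our method also leaves open the question of~\cite{CLPT} whether the minimum choices of Theorem~\ref{th:incr} can be made in $O(n+m\,\mathrm{polylog}\,n)$ time.

\end{document}
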